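\documentclass[a4paper,11pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\title[Pluricanonical maps of 3-folds with $P_3\geq 2$]{A short proof of the birationality theorem for projective 3-folds of general type with $P_3\geq 2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\OX}{\mathcal{O}_X}
\newcommand{\ru}[1]{\lceil #1\rceil}
\newcommand{\rd}[1]{\lfloor #1\rfloor}
\newcommand{\lsgeq}{\succcurlyeq}
\newcommand{\numgeq}{\geq_{\mathrm{num}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hu and Yan that a nonsingular projective 3-fold of general type with $P_3\geq 2$ has birational $m$-canonical map for every $m\geq 14$, and of their necessary condition for failure at $m=13$. The proof rests on one inequality, obtained by adjunction on a general member of a tricanonical pencil.
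\end{abstract}
\maketitle

\section{\bf Introduction}

For each $n$ there is a least integer $r_n$ such that the $m$-canonical map $\varphi_m$ of every nonsingular projective $n$-fold of general type is birational for $m\geq r_n$. This is due to Hacon--McKernan \cite{HM}, Takayama \cite{Takayama} and Tsuji \cite{Tsuji}. One has $r_1=3$ and, by Bombieri \cite{Bom}, $r_2=5$. In dimension three, the works \cite{IF,EXP1,EXP2,EXP3,Chen18} place $r_3$ between $27$ and $57$.

Sharp bounds are known for $3$-folds with a pluricanonical pencil of low degree. The bound is $8$ if $p_g\geq 2$ (Chen \cite{Chen03}) and $11$ if $P_2\geq 2$ (Chen--Chen \cite{EXP3}). Hu and Yan \cite{HY} settled the case $P_3\geq 2$, and their result is one of the inputs to Yu's recent bound $14$ for $p_g>0$ \cite{Yu}. The purpose of this note is to prove it more simply.

\begin{thm}[{Hu--Yan \cite[Theorem 1.1]{HY}}]\label{main}
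Suppose that $V$ is a nonsingular projective $3$-fold of general type and $P_3(V)\geq 2$.
\begin{enumerate}
\item For every $m\geq 14$, the map $\varphi_m$ is birational onto its image.
\item If $\varphi_{13}$ is not birational, then $P_3(V)=2$, $q(V)=0$, and $|3K_V|$ is composed with a pencil of $(1,2)$-surfaces.
\end{enumerate}
\end{thm}

\begin{exmp}
The number $14$ cannot be lowered: Iano-Fletcher's hypersurface $X_{28}\subset\bP(1,3,4,5,14)$ \cite[p.~151]{IF} has $P_3=2$, and its $\varphi_{13}$ has degree two.
\end{exmp}

Let $F$ be a general fiber of a resolved tricanonical pencil on a minimal model $X$. Let $L$ and $H$ be the pullbacks to $F$ of $K_X$ and of the canonical class of the minimal model of $F$. Our main point is that
$$L\cdot H>\tfrac13$$
for every type of fiber (Proposition \ref{key}). We prove this on the minimal resolution of the image of $F$ in $X$. Adjunction gives $L\cdot H\geq\frac13$. Equality would force this image to have a singularity of type $\frac13(1,1)$, and the index-one cover of $X$ at that point shows that this is impossible. Part (1) of the theorem then follows quickly.

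This one argument replaces the Zariski decomposition, the auxiliary birational model and the global determination of the Cartier index in \cite[\S3.2]{HY}. We also need no extension theorem for pluricanonical forms, no numerical tables from \cite{EXP3}, and no birationality theorems for irregular $3$-folds or for $3$-folds whose tricanonical image has dimension at least two.

Several ideas come from earlier work. Restriction to surfaces and curves by vanishing is the method of \cite{Chen03,EXP2,EXP3}. Adjunction with an effective remainder was applied to pencils by Chen--Hu--Jiang \cite[\S3]{CHJ}, on a model produced by the minimal model program. The computation leading to a $(-3)$-curve is that of \cite[Lemma 3.10]{HY}; here it is made at the outset, for all fibers, and also supplies the lower bound. The local contradiction is a variant of the fact that $\frac13(1,1)$ has no $\bQ$-Gorenstein smoothing \cite[\S3]{KSB}. For $m=13$ and fibers of type $(1,0)$ or $(1,1)$, we shorten the arguments of \cite[Propositions 3.5 and 3.6]{HY}. No result of \cite{HY} or \cite{CHJ} is assumed.

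The ground field is algebraically closed of characteristic $0$, and by the Lefschetz principle we take it to be $\bC$. For $\bQ$-divisors $D,D'$ and linear systems $\mathcal M,\mathcal N$ we write:
\begin{itemize}
\item[$\diamond$] $D\sim D'$ if $D-D'$ is the divisor of a rational function;
\item[$\diamond$] $D\equiv D'$ for numerical equivalence;
\item[$\diamond$] $D\numgeq D'$ if $D-D'$ is numerically equivalent to an effective $\bQ$-divisor;
\item[$\diamond$] $\mathcal M\lsgeq\mathcal N$ if $\mathcal M\supseteq\mathcal N+B$ for some effective divisor $B$.
\end{itemize}

\section{\bf Preliminaries}

\subsection{Varieties and divisors}
A projective variety is \emph{minimal} if it is $\bQ$-factorial and terminal with nef canonical divisor. A smooth projective surface of general type is an \emph{$(a,b)$-surface} if its minimal model has $K^2=a$ and $p_g=b$. We call a linear system \emph{birational} if the map it defines is birational onto its image. We quote the following facts about surfaces.

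\begin{lem}\label{surf}
Let $F$ be a smooth projective surface of general type, $\sigma\colon F\to F_0$ the contraction to its minimal model, and $H=\sigma^*K_{F_0}$. Let $Q$ be a nef and big $\bQ$-divisor on $F$.
\begin{enumerate}
\item $H^i(F,K_F+\ru{Q})=0$ for $i>0$ \cite[Theorem 5.1]{Sakai}.
\item If $Q^2>8$ and $Q\cdot G\geq4$ for every irreducible curve $G$ through a very general point, then $|K_F+\ru{Q}|$ is birational \textup{(\cite{Masek}, \cite[Lemma 2.3]{EXP3})}.
\item If $F$ is not a $(1,2)$-surface, then $H\cdot G\geq2$ for every such curve $G$ \cite[Lemma 2.5]{EXP3}.
\item Suppose that $H^2=1$. Then $q(F)=0$ and $p_g(F)\leq2$ \cite{Bom}. If $p_g(F)=1$, then $|2H|$ is free and $|3H|$ is birational \cite{Bom,Cat}. If $p_g(F)=2$, then $|K_{F_0}|$ has no fixed part and one simple base point, and its general member is a smooth curve of genus $2$ \cite[\S2]{Hor}.
\end{enumerate}
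\end{lem}

\subsection{Birationality principle}\label{principle}
Let $\mathcal M\lsgeq\mathcal N$ be linear systems of positive dimension on a smooth projective variety, and let $D$ be a general member of the movable part of $\mathcal N$. Then $\mathcal M$ is birational provided that
\begin{itemize}
\item[(i)] $\mathcal M$ is birational on each component of $D$, and
\item[(ii)] for any two distinct components $D',D''$ of $D$, some member of $\mathcal M$ contains $D''$ but not $D'$.
\end{itemize}
Indeed, the map defined by $\mathcal N$ factors through the map defined by $\mathcal M$. So the fiber of the latter through a general point of $D$ lies in $D$. It lies in one component by (ii), and is a single point by (i). Compare \cite[\S2.7]{EXP2}.

\subsection{Setting}\label{setup}
Let $X$ be a minimal $3$-fold of general type with $P_3(X)\geq2$. Its singularities are isolated \cite[Corollary 5.18]{KM}. Fix a canonical divisor $K_X$ and a one-dimensional linear system $\Lambda\subseteq|3K_X|$. Choose a resolution $\pi\colon X'\to X$ whose exceptional locus is a simple normal crossing divisor and on which $\Lambda$ defines a morphism. Let
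$$X'\xrightarrow{\ f\ }\Gamma\xrightarrow{\ s\ }\bP^1$$
be the Stein factorization of this morphism. We have $K_{X'}=\pi^*K_X+E_\pi$ with $E_\pi\geq0$ exceptional, and $H^0(kK_{X'})=H^0(\rd{k\pi^*K_X})$ for $k\geq1$.

A general fiber $F$ of $f$ is a smooth surface of general type. Let $\sigma\colon F\to F_0$ be the contraction to its minimal model, and put
$$F_X=\pi(F),\qquad L=(\pi^*K_X)|_F,\qquad H=\sigma^*K_{F_0}.$$
Both $L$ and $H$ are nef and big. The member of the pencil containing $F$ gives
\begin{equation}\label{member}
3K_{X'}\sim F+N,\qquad 3K_X\sim F_X+Z_X,
\end{equation}
where $Z_X=\pi_*N$. The effective divisor $N$ does not contain $F$, but it contains the other fibers of $f$ over the same point of $\bP^1$.

Call a rational number $t\geq1$ \emph{admissible} if $tK_X\equiv F_X+Z$ for an effective $\bQ$-divisor $Z$ not containing $F_X$. Thus $3$ is admissible. If some member of $|kK_{X'}|$, $k\geq2$, contains two smooth fibers of $f$, then $k/2$ is admissible, because all fibers are algebraically equivalent and $F$ is general. In particular, $3/2$ is admissible if $\deg s\geq2$.

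\subsection{Plurigenera}
The two lemmas below are needed only for $m=13$.

\begin{lem}\label{three}
If $k\geq2$ and $P_k(X)\geq3$, then one of the following holds:
\begin{itemize}
\item[(a)] $k/2$ is admissible;
\item[(b)] there is a nonconstant rational function $g$ on $F$ such that $kL\numgeq G$, where $G$ is the divisor of zeros of $g-c$ for general $c\in\bC$.
\end{itemize}
\end{lem}
\begin{proof}
If two sections of $\rd{k\pi^*K_X}$ remain independent on $F$, their ratio gives (b). Otherwise a general fiber imposes at most one condition on $|kK_{X'}|$. Some member then contains two general fibers, which gives (a).
\end{proof}

\begin{lem}\label{RR}
Write $P_m=P_m(X)$ and $\chi=\chi(\OX)$.
\begin{enumerate}
\item $P_5>P_3+P_2-\chi$ and $P_4\geq4P_3-6P_2-5\chi$.
\item If $q(F)=0$, then $q(X)=g(\Gamma)$ and $\chi\leq1+p_g(F)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) These inequalities are due to Chen--Chen \cite{EXP1,EXP2}; we recall the proof. Put $\phi(u)=\{u\}(1-\{u\})$, where $\{u\}$ is the fractional part. Reid's formula \cite[Corollary 10.3]{Reid} states that, for $m\geq2$,
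$$P_m=\tfrac1{12}m(m-1)(2m-1)K_X^3-(2m-1)\chi+\sum_{(b,r)}\frac r2\sum_{j=1}^{m-1}\phi(ju).$$
Here $(b,r)$ runs over the basket of $X$ and $u=b/r\in(0,\frac12]$. Hence
\begin{align*}
P_5-P_3-P_2+\chi&=12K_X^3+\sum\tfrac r2\bigl(\phi(4u)+\phi(3u)-\phi(u)\bigr),\\
P_4-4P_3+6P_2+5\chi&=\sum\tfrac r2\bigl(3\phi(u)-3\phi(2u)+\phi(3u)\bigr).
\end{align*}
The first bracket is nonnegative because $\phi$ is even and subadditive. The second equals $\max\{0,6u-2\}$.

(2) Every holomorphic $1$-form on $X'$ restricts to zero on the smooth fibers, so it comes from $\Gamma$. Now suppose that a holomorphic $2$-form restricts to zero on $F$. Its cohomology class, and hence its restriction, then vanishes on every smooth fiber. The sequence
$$0\to\Omega^1_F\to\Omega^2_{X'}|_F\to\Omega^2_F\to0,$$
applied to each smooth fiber, shows that the form is zero. Thus $\chi\leq1+h^{2,0}(X')\leq1+p_g(F)$.
\end{proof}

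\section{\bf Birationality of pluricanonical maps}

We keep the setting of \S\ref{setup}. Let $S$ be the minimal resolution of the normalization of $F_X$, and let $\nu\colon S\to X$ be the natural map. There are birational morphisms $F\xrightarrow{\tau}S\to F_0$. Both $L$ and $H$ are pulled back from $S$, and we use the same letters on $S$. Thus $L=\nu^*K_X$ and $K_S=H+E_S$, with $E_S\geq0$ exceptional over $F_0$.

Write $\pi^*(K_X+F_X)=K_{X'}+F+B$ and put $\Delta_0=\tau_*(B|_F)$. By adjunction,
$$\nu^*(K_X+F_X)\sim K_S+\Delta_0.$$
Outside finitely many points, $F_X$ is a hypersurface in a smooth $3$-fold. So the part of $\Delta_0$ not contracted by $\nu$ is the conductor of the normalization. It is effective, and it vanishes only if $F_X$ has isolated singularities. Moreover, $-\Delta_0$ has the same degree as $K_S$ on each contracted curve, and this degree is nonnegative because the resolution is minimal. The negativity lemma \cite[Lemma 3.39]{KM} gives $\Delta_0\geq0$.

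Consequently, if $t$ is admissible and $tK_X\equiv F_X+Z$, then
\begin{equation}\label{adj}
(t+1)L\equiv K_S+\Delta\quad\text{on }S,\qquad\text{where }\Delta=\Delta_0+\nu^*Z\geq0.
\end{equation}
For $t=3$ and $Z=Z_X$ this is a linear equivalence. Pulling back to $F$, we obtain
\begin{equation}\label{res}
(t+1)L\numgeq H,\qquad\text{and}\qquad 4L\sim H+T\ \text{ for some }T\geq0.
\end{equation}

\begin{prop}\label{key}
For every admissible $t$ we have $(t+1)L\cdot H\geq\frac43$. Moreover, $L\cdot H>\frac13$.
\end{prop}
\begin{proof}
We work on $S$, and may assume that $L\cdot H<1$.

{\bf Step 1.} \emph{The first inequality.}

The positive number $L\cdot H$ is not an integer, whereas $\nu^*K_X$ is an integral divisor wherever $K_X$ is Cartier. Hence there is a curve $A\subset S$ with $H\cdot A\geq1$ which $\nu$ contracts to a point $P\in X$ of index $r>1$. Let $\lambda$ be the coefficient of $A$ in $\Delta$, and put $d=K_S\cdot A$. Since $A$ is not a component of $E_S$, we have $d\geq H\cdot A\geq1$. The genus formula gives $A^2\geq-d-2$, so
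\begin{equation}\label{coef}
0=(t+1)L\cdot A=(K_S+\Delta)\cdot A\geq d+\lambda A^2\geq d-\lambda(d+2).
\end{equation}
Thus $\lambda\geq d/(d+2)\geq\frac13$, and
\begin{equation}\label{deg}
(t+1)L\cdot H=H^2+\Delta\cdot H\geq1+\lambda\,(H\cdot A)\geq\tfrac43.
\end{equation}

From now on take $t=3$ and $Z=Z_X$, and suppose that $L\cdot H=\frac13$.

{\bf Step 2.} \emph{The shape of $F_X$.}

Equality holds throughout \eqref{deg} and \eqref{coef}. So $H^2=H\cdot A=d=1$, $\lambda=\frac13$, and $A$ is a smooth rational curve with $A^2=-3$. The effective divisor $R=E_S+(\Delta-\frac13A)$ satisfies
$$4L\equiv H+\tfrac13A+R.$$
Intersecting with $H$ and with $A$ gives $R\cdot H=R\cdot A=0$. Then $R^2=4L\cdot R\geq0$, and the Hodge index theorem forces $R=0$.

In particular $\Delta=\frac13A$ is contracted by $\nu$. It follows that $F_X$ has isolated singularities and that $Z_X\cap F_X$ contains no curve. As $Z_X$ is $\bQ$-Cartier, $Z_X\cap F_X=\emptyset$. Hence $F_X\sim3K_X$ near $P$. Any other curve $A'$ contracted by $\nu$ satisfies $0=H\cdot A'+\frac13A\cdot A'$, so it is disjoint from $A$. Thus $A$ is a connected component of $\nu^{-1}(P)$.

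{\bf Step 3.} \emph{The contradiction.}

Let $(\widetilde X,\widetilde P)\to(X,P)$ be the index-one cover of the analytic germ \cite[5.19--5.22]{KM}. The germ $\widetilde X$ is Gorenstein, and $X=\widetilde X/\mu_r$ for an action that is free outside $\widetilde P$. The preimage $\widetilde F\sim3K_{\widetilde X}$ of $F_X$ is a Cartier divisor, hence Cohen--Macaulay. It is smooth outside $\widetilde P$, so it is normal. Therefore $F_X=\widetilde F/\mu_r$ is normal at $P$. By Step 2, $(F_X,P)$ is the contraction of a smooth rational $(-3)$-curve, that is, the quotient singularity $\frac13(1,1)$.

The local fundamental group of this singularity has order $3$, and $\widetilde F\setminus\{\widetilde P\}\to F_X\setminus\{P\}$ is a connected \'etale cover of degree $r>1$. So $r=3$ and $\widetilde F$ is smooth.

Since $r=3$, the divisor $F_X\sim3K_X$ is Cartier at $P$. Hence $\widetilde F$ is cut out by a $\mu_3$-\emph{invariant} function $h$. As $\widetilde F$ is smooth, $\widetilde X$ is smooth and $dh\neq0$ at $\widetilde P$. The linearized action of $\mu_3$ therefore has the eigenvalue $1$, and fixes a curve pointwise. This contradicts freeness outside $\widetilde P$.
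\end{proof}

The next two lemmas are the standard restrictions to $F$ and to a curve on $F$.

\begin{lem}\label{lift}
\begin{enumerate}
\item $|mK_{X'}||_F\lsgeq|K_F+\ru{(m-4)L}|$ for $m\geq5$.
\item $P_m(X)>0$ for $m\geq9$.
\item If $m\geq12$ and $|mK_{X'}||_F$ is birational, then so is $\varphi_m$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Put $D_m=K_{X'}+\ru{(m-4)\pi^*K_X}$. By \eqref{member},
\begin{equation}\label{split}
mK_{X'}\sim(D_m+F)+N+\rd{(m-4)E_\pi}.
\end{equation}
Kawamata--Viehweg vanishing gives $H^1(X',D_m)=0$. So $|D_m+F|$ cuts out a complete linear system on $F$, and this system is $\lsgeq|K_F+\ru{(m-4)L}|$.

(2) By \eqref{res}, the divisor $Q=(m-4)L-H-T\equiv(m-8)L$ is nef and big, and $\ru{(m-4)L}\geq H+\ru{Q}$. Lemma \ref{surf}(1) and Riemann--Roch give
$$h^0(K_F+H+\ru{Q})=h^0(K_F+\ru{Q})+H^2+H\cdot\ru{Q}>0.$$
Now apply (1).

(3) By (2), $P_{m-3}(X)>0$, so $|mK_{X'}|\lsgeq|3K_{X'}|$. The proofs of (1) and (2) produce a member of $|D_m+F|$ not containing $F$. By \eqref{split}, it yields a member of $|mK_{X'}|$ which contains $N$ but not $F$. This verifies condition (ii) of \S\ref{principle} for the pencil $\Lambda$.
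\end{proof}

\begin{lem}\label{curve}
Let $m\geq12$. Let $\mathcal C$ be a linear system of positive dimension on $F$ whose general member $C$ is smooth and irreducible. Suppose that $|mK_{X'}||_F\lsgeq\mathcal C$ and that $\beta L\numgeq C$ for some rational $\beta<m-4$. Then there is an integral divisor $M$ on $F$ with
$$M\cdot C\geq(m-4-\beta)\,L\cdot C$$
such that $\varphi_m$ is birational whenever $|K_C+M|_C|$ is.
\end{lem}
\begin{proof}
Fix $C_0\in\mathcal C$ and write $\beta L\equiv C_0+B'$ with $B'\geq0$. The divisor $Q=(m-4)L-C_0-B'\equiv(m-4-\beta)L$ is nef and big. Put $M=\ru{Q}$. Then $M\cdot C\geq Q\cdot C$ because $C$ is nef. By Lemma \ref{lift}(1) we have $|mK_{X'}||_F\lsgeq|K_F+C+M|$, and by Lemma \ref{surf}(1) the latter system cuts out all of $|K_C+M|_C|$ on $C$. We conclude by \S\ref{principle} and Lemma \ref{lift}(3).
\end{proof}

\subsection{Fibers other than $(1,2)$-surfaces}

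\begin{prop}\label{not12}
Suppose that $F$ is not a $(1,2)$-surface. Then $\varphi_m$ is birational for all $m\geq14$. If $L^2\geq\frac1{10}$, then $\varphi_{13}$ is also birational.
\end{prop}
\begin{proof}
Let $m\geq13$, and let $G$ be an irreducible curve through a very general point of $F$. By \eqref{res} and Lemma \ref{surf}(3),
$$(m-4)L\cdot G\geq\tfrac94H\cdot G>4.$$
By Lemmas \ref{surf}(2) and \ref{lift}, it suffices to have $(m-4)^2L^2>8$. For $m\geq14$ this holds because $L^2\geq\frac14L\cdot H>\frac1{12}$ by Proposition \ref{key}. For $m=13$ it holds if $L^2\geq\frac1{10}$.
\end{proof}

\subsection{Fibers which are $(1,2)$-surfaces}
When $F$ is a $(1,2)$-surface, let $C$ be a general member of the movable part of $|K_F|$. It is a smooth curve of genus $2$, and $H\numgeq C$. Put $\xi=L\cdot C$.

\begin{prop}\label{12}
Suppose that $F$ is a $(1,2)$-surface.
\begin{enumerate}
\item $\xi>\frac13$.
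\item If $m\geq13$, $\beta L\numgeq C$ and $(m-4-\beta)\xi>2$, then $\varphi_m$ is birational.
\item $\varphi_m$ is birational for all $m\geq14$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Put $C_S=\tau(C)$. If $S\to F_0$ is an isomorphism over the base point of $|K_{F_0}|$, then $C_S\sim H$, and $\xi=L\cdot H>\frac13$ by Proposition \ref{key}. Otherwise $C_S^2=0$, so $K_S\cdot C_S=2$. Then \eqref{adj} gives $4\xi\geq2$.

(2) Since $P_{m-4}(X)>0$, the divisor $\ru{(m-4)L}$ is linearly equivalent to an effective divisor. Hence $|mK_{X'}||_F\lsgeq|K_F|$ by Lemma \ref{lift}(1). Lemma \ref{curve} applies and gives $M\cdot C\geq3$, so $K_C+M|_C$ is very ample.

(3) Take $\beta=4$ in (2), which is allowed by \eqref{res}. Then $(m-8)\xi\geq6\xi>2$.
\end{proof}

\subsection{The $13$-canonical map}

\begin{prop}\label{13a}
If $F$ is not a $(1,2)$-surface, then $\varphi_{13}$ is birational.
\end{prop}
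\begin{proof}
If $H^2\geq2$, then $L^2\geq\frac1{16}H^2\geq\frac18$ by \eqref{res}, and Proposition \ref{not12} applies. By Lemma \ref{surf}(4), two cases remain, and $q(F)=0$ in both.

{\bf Case 1.} \emph{$F$ is a $(1,0)$-surface.}

Here $\chi(\OX)\leq1$. By Lemma \ref{RR}(1), $P_5\geq3$ if $P_2>0$, and $P_4\geq3$ if $P_2=0$. So Lemma \ref{three} applies with some $k\in\{4,5\}$. In alternative (a), take $t=k/2\leq\frac52$. Then \eqref{res} and Proposition \ref{key} give
$$L^2\geq\frac{L\cdot H}{t+1}\geq\frac{4}{3(t+1)^2}\geq\frac{16}{147}>\frac1{10}.$$
In alternative (b), Lemma \ref{surf}(3) gives $kL\cdot H\geq G\cdot H\geq2$, so $L^2\geq\frac14L\cdot H\geq\frac1{10}$. Either way Proposition \ref{not12} applies.

{\bf Case 2.} \emph{$F$ is a $(1,1)$-surface.}

Here $\chi(\OX)\leq2$, so $P_5>0$ by Lemma \ref{RR}(1). Lemma \ref{lift}(1) and the linear equivalence in \eqref{res} give
$$|13K_{X'}||_F\lsgeq|8K_{X'}||_F\lsgeq|K_F+\ru{4L}|\lsgeq|2H|.$$
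A general $C\in|2H|$ is smooth and irreducible. It is not hyperelliptic, since $K_C\sim3H|_C$ and $|3H|$ is birational. Apply Lemma \ref{curve} with $\beta=8$. The integer $M\cdot C=2M\cdot H$ is positive and even, hence at least $2$. So $|K_C+M|_C|$ can fail to separate two points $x,y$ only if $M|_C\sim x+y$. On a non-hyperelliptic curve there is at most one such pair, so this system is birational.
\end{proof}

\begin{prop}\label{13b}
Suppose that $F$ is a $(1,2)$-surface. If $P_3(X)\geq3$ or $\deg s\geq2$, then $\varphi_{13}$ is birational.
\end{prop}
\begin{proof}
By Proposition \ref{12}, it suffices to show that $3L\numgeq C$, or that $\xi>\frac25$ (take $\beta=3$ and $\beta=4$, respectively).

If $3/2$ is admissible, then $3L\numgeq\frac52L\numgeq H\numgeq C$ by \eqref{res}. Otherwise $\deg s=1$, so $P_3(X)\geq3$, and alternative (b) of Lemma \ref{three} holds with $k=3$. If $g$ is constant on a general $C$, then $3L\numgeq G\numgeq C$. If it is not, then $3\xi\geq G\cdot C\geq\deg(g|_C)\geq2$, because $C$ is not rational.
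\end{proof}

\subsection{Proof of Theorem \ref{main}}
The assertions are birationally invariant, so we may replace $V$ by a minimal model $X$. Part (1) follows from Propositions \ref{not12} and \ref{12}(3).

Suppose that $\varphi_{13}$ is not birational. By Propositions \ref{13a} and \ref{13b}, $F$ is a $(1,2)$-surface, $P_3(X)=2$ and $\Gamma\cong\bP^1$. Thus $|3K_X|=\Lambda$ is composed with a pencil of $(1,2)$-surfaces. Finally, $q(X)=0$ by Lemmas \ref{surf}(4) and \ref{RR}(2). This proves (2). \qed

\begin{thebibliography}{99}

\bibitem{Bom} E. Bombieri, {\em Canonical models of surfaces of general type}, Publ. Math. IH\'ES {\bf 42} (1973), 171--219.

\bibitem{Cat} F. Catanese, {\em Surfaces with $K^2=p_g=1$ and their period mapping}, in: Algebraic Geometry (Copenhagen, 1978), Lecture Notes in Math. {\bf 732}, Springer, 1979, 1--29.

\bibitem{EXP1} J. A. Chen and M. Chen, {\em Explicit birational geometry of threefolds of general type, I}, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 43} (2010), 365--394.

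\bibitem{EXP2} J. A. Chen and M. Chen, {\em Explicit birational geometry of 3-folds of general type, II}, J. Differential Geom. {\bf 86} (2010), 237--271.

\bibitem{EXP3} J. A. Chen and M. Chen, {\em Explicit birational geometry of 3-folds and 4-folds of general type, III}, Compos. Math. {\bf 151} (2015), 1041--1082.

\bibitem{Chen03} M. Chen, {\em Canonical stability of 3-folds of general type with $p_g\geq3$}, Internat. J. Math. {\bf 14} (2003), 515--528.

\bibitem{Chen18} M. Chen, {\em On minimal 3-folds of general type with maximal pluricanonical section index}, Asian J. Math. {\bf 22} (2018), 257--268.

\bibitem{CHJ} M. Chen, Y. Hu and C. Jiang, {\em The Noether inequality for threefolds and three moduli spaces with minimal volumes}, arXiv:2407.01276.

\bibitem{HM} C. D. Hacon and J. McKernan, {\em Boundedness of pluricanonical maps of varieties of general type}, Invent. Math. {\bf 166} (2006), 1--25.

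\bibitem{Hor} E. Horikawa, {\em Algebraic surfaces of general type with small $c_1^2$, II}, Invent. Math. {\bf 37} (1976), 121--155.

\bibitem{HY} Y. Hu and J. Yan, {\em On the pluricanonical map of projective 3-folds of general type with $P_3\geq2$}, arXiv:2412.08926.

\bibitem{IF} A. R. Iano-Fletcher, {\em Working with weighted complete intersections}, in: Explicit birational geometry of 3-folds, London Math. Soc. Lecture Note Ser. {\bf 281}, Cambridge Univ. Press, 2000, 101--173.

\bibitem{KM} J. Koll\'ar and S. Mori, {\em Birational geometry of algebraic varieties}, Cambridge Tracts in Math. {\bf 134}, Cambridge Univ. Press, 1998.

\bibitem{KSB} J. Koll\'ar and N. I. Shepherd-Barron, {\em Threefolds and deformations of surface singularities}, Invent. Math. {\bf 91} (1988), 299--338.

\bibitem{Masek} V. Ma\c{s}ek, {\em Very ampleness of adjoint linear systems on smooth surfaces with boundary}, Nagoya Math. J. {\bf 153} (1999), 1--29.

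\bibitem{Reid} M. Reid, {\em Young person's guide to canonical singularities}, Proc. Sympos. Pure Math. {\bf 46}, Part 1, Amer. Math. Soc., 1987, 345--414.

\bibitem{Sakai} F. Sakai, {\em Weil divisors on normal surfaces}, Duke Math. J. {\bf 51} (1984), 877--887.

\bibitem{Takayama} S. Takayama, {\em Pluricanonical systems on algebraic varieties of general type}, Invent. Math. {\bf 165} (2006), 551--587.

\bibitem{Tsuji} H. Tsuji, {\em Pluricanonical systems of projective varieties of general type I}, Osaka J. Math. {\bf 43} (2006), 967--995.

\bibitem{Yu} Z. Yu, {\em Fourteenth-canonical birationality of threefolds with positive geometric genus}, arXiv:2611.12717.

\end{thebibliography}
\end{document}
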